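\documentclass[reprint,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\result}[1]{\medskip\noindent{\bf Result #1.}}

\begin{document}

\title{Exact Limits of Oscillation Suppression through Time-varying Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when switching between diffusive and conjugate
coupling can produce amplitude death in Stuart-Landau oscillators. For
every connected undirected network we obtain an explicit formula for the
best decay rate over all switching signals, and show that periodic
signals approach it. The effective model of rapid switching has no stable
death state beyond the coupling strength $1+\omega^2$, where $\omega$ is
the oscillator frequency. In contrast, for two oscillators, and for
complete graphs with $N\le\omega+1$ nodes in general, suitably timed
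periodic switching suppresses oscillations from every initial state at
every coupling strength above $2$, provided $\omega\ge1$. Probabilistic
switching does the same almost surely if $\omega>3$. We also prove that
the Basin Stability of the effective two-oscillator model equals one
throughout its window of linear stability. Lastly, among all periods below
an explicit bound, the limit of rapid switching is shown to give the
smallest window of suppression.
\end{abstract}

\maketitle

\section{Introduction}

Interactions can bring self-sustained oscillators to rest at a fixed point
that is unstable in isolation. This phenomenon, amplitude death, occurs in
physical, chemical and biological systems \cite{saxena,koseska,zou}, and
coupling through conjugate variables is one of the simplest routes to it
\cite{karnatak}. Interactions that vary in time offer further routes. Death
regions can be enlarged by on-off or modulated coupling strengths
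\cite{sun,liu,ghosh}, amplitudes can be reduced by slowly switched
topologies \cite{iwamoto}, and quenching transitions can be driven by
slowly drifting coupling functions \cite{stavrov}.

Chaurasia, Choudhary, Shrimali and Sinha \cite{source} proposed switching
the {\em form} of the coupling, between similar and dissimilar variables.
For two Stuart-Landau oscillators they found numerically that death occurs
in a window of coupling strength. Their window grew with the switching
frequency, and saturated at the one predicted by a time-averaged effective
model. This leaves open how much suppression switching can achieve, and
whether rapid switching achieves it.

Rapid switching is well understood through averaging
\cite{blinking,hasler}. It is also known that intermediate rates can
stabilize states that are unstable on average \cite{jeter15,porfiri}. The
closest analysis is that of Jeter, Boateng, Porfiri and Belykh
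\cite{jeter26}, who study synchronization in switching networks through a
planar reduction that alternates between a focus and a saddle. They obtain
Floquet conditions and a master stability function for two-phase periodic
schedules. We use the same focus-saddle mechanism. We also use the idea of
Ghisi, Gobbino and Haraux \cite{ggh} that a time-dependent damping, whose
size is free in their setting, can act on the modes of a linear system one
after another.

Here we ask what is possible over {\em all} switching signals, with the
coupling strength held fixed. Our main result is a necessary and
sufficient condition for amplitude death on any connected undirected
network, together with the optimal decay rate. We then prove global
suppression in the full nonlinear equations, at arbitrarily strong
coupling, and finally compare with the effective model. To our knowledge
neither the optimal rate nor the global results have been obtained before.
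All results are analytical.

\section{Coupled oscillators}

Consider $N\ge2$ oscillators with states $z_j=(x_j,y_j)^T$, governed by
\begin{align}
\dot x_j&=(1-|z_j|^2)x_j-\omega y_j\nonumber\\
&\quad+\varepsilon\sum_kW_{jk}\big[s\,x_k+(1-s)\,y_k-x_j\big],
\label{model}\\
\dot y_j&=(1-|z_j|^2)y_j+\omega x_j,\nonumber
\end{align}
with $\omega,\varepsilon>0$. The switching signal $s(t)$ is any measurable
function with values $1$ (similar-variable coupling) and $0$
(dissimilar-variable coupling). We write $f$ for the fraction of time with
$s=1$.

The network is connected, with weights $g_{jk}=g_{kj}\ge0$ and $g_{jj}=0$.
We set $\pi_j=\sum_kg_{jk}$ and $W_{jk}=g_{jk}/\pi_j$. Then $W$ is
self-adjoint for $\langle x,y\rangle=\sum_j\pi_jx_jy_j$, its eigenvalues
$\mu$ lie in $[-1,1]$, and $\mu=1$ is a simple eigenvalue. Since
$\tr W=0$, the smallest eigenvalue is negative, and we call it $-m$.
Bipartite networks have $m=1$. The complete graph with equal weights has
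only the eigenvalues $1$ and $-m=-1/(N-1)$. The system of
Ref.~\cite{source} is the case $N=2$, $\omega=5$.

Below, $C$ denotes a positive constant that may change from line to line.
The cubic terms give
$\frac{d}{dt}\|z\|^2\le C\|z\|^2-C^{-1}\|z\|^4$ for all $s\in[0,1]$. So
there is a ball $\mathcal B$, independent of the signal, which every
solution enters and never leaves.

We say that a signal produces {\em amplitude death} if the origin is
exponentially stable: $\|z(t)\|\le Ce^{-\lambda t}\|z(0)\|$ for some
$\lambda>0$ and all small $z(0)$. Letting $z(0)\to0$ at fixed $t$ shows
that the linearized system then obeys the same bound. Conversely, a
periodic signal with negative Floquet exponents produces amplitude death.

The linearization splits into planar modes, one for each eigenvalue $\mu$,
with matrices
\begin{equation}
A_\mu(s)=\begin{pmatrix}
1-\varepsilon+\mu\varepsilon s&\ -\omega+\mu\varepsilon(1-s)\\
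\omega&1\end{pmatrix}.
\label{modes}
\end{equation}
Let $\Phi_\mu(t,\tau)$ be the propagator of a mode, and put
$\Phi_\mu(t)=\Phi_\mu(t,0)$. With $\xi=y-x$ the mode equations become
\begin{equation}
\dot\xi=(1+\omega-a)\xi+by,\qquad \dot y=(1+\omega)y-\omega\xi,
\end{equation}
where
\begin{equation}
a(s)=2\omega+\varepsilon(1-\mu s),\qquad b=2\omega+\varepsilon(1-\mu)
\end{equation}
are positive. The signal enters only through $a$. So {\em switching the
coupling form amounts to switching a single damping coefficient in each
mode}. The ratio $w=\omega\xi/y$ satisfies
\begin{equation}
\dot w=w^2-a(s)\,w+\omega b,\qquad \dot y/y=1+\omega-w.
\label{riccati}
\end{equation}

The eigenvalues of $A_\mu(s)$ are $h_\mu(s)\pm\sqrt{D_\mu(s)}$, where
\begin{equation}
h_\mu(s)=1-\tfrac12\varepsilon(1-\mu s),\quad
D_\mu(s)=\tfrac14a(s)^2-\omega b.
\end{equation}
In particular,
\begin{align}
D_\mu(1)&=\tfrac14\varepsilon^2(1-\mu)^2-\omega^2,\nonumber\\
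D_\mu(0)&=\tfrac14\varepsilon^2+\mu\omega\varepsilon-\omega^2.
\label{disc}
\end{align}
The growth rate of the mode under static coupling is
$\alpha_\mu(s)=h_\mu(s)+\mathrm{Re}\sqrt{D_\mu(s)}$. We call a mode
{\em spiral} if $D_\mu(0)<0$ or $D_\mu(1)<0$, namely if it is a focus under
at least one of the two coupling forms.

\section{Time-varying Coupling Form}

Define, for $0\le f\le1$,
\begin{equation}
\Gamma_\mu(f)=\begin{cases}
h_\mu(f),&\mu\text{ spiral},\\
f\alpha_\mu(1)+(1-f)\alpha_\mu(0),&\text{otherwise},
\end{cases}
\end{equation}
and let
\begin{equation}
\Lambda_*=\min_{0\le f\le1}\ \max_\mu\ \Gamma_\mu(f).
\label{optimal}
\end{equation}
This is the lowest point of the upper envelope of at most $N$ explicit
straight lines.

\result{1} {\em For every switching signal,
$\max_\mu\|\Phi_\mu(t)\|\ge C^{-1}e^{\Lambda_*t}$ for all $t\ge0$. For
every $\delta>0$ there is a periodic signal, with finitely many switches
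per period, whose Floquet exponents are all below $\Lambda_*+\delta$.
Hence some signal produces amplitude death if and only if $\Lambda_*<0$.}

\subsection{Arbitrary Switching of Coupling Forms}

We first prove the lower bound. Let $f_t=t^{-1}\int_0^ts$. It is enough to
show, for each mode, that
\begin{equation}
\|\Phi_\mu(t)\|\ge C^{-1}\exp[t\,\Gamma_\mu(f_t)].
\label{lower}
\end{equation}
For a spiral mode this follows from Liouville's formula, since
$\|\Phi_\mu\|\ge(\det\Phi_\mu)^{1/2}=\exp[t\,h_\mu(f_t)]$. For $\mu=0$ the
matrix does not depend on $s$, and the bound is immediate.

Now take a non-spiral mode with $\mu\ne0$. The damping $a$ takes a low
value $a_L$ and a high value $a_H$. For each, the quadratic in
Eqn.~\ref{riccati} has positive roots $w_-\le w_+$, and the static growth
rate is $1+\omega-w_-$. The product of the roots is $\omega b$ in both
cases, so
\begin{equation}
w_-^H<w_-^L\le w_+^L<w_+^H.
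\label{order}
\end{equation}
For both values of $a$ we have $\dot w\ge0$ at $w_-^H$ and $\dot w\le0$ at
$w_-^L$. So a solution starting with $y>0$ and $w\in[w_-^H,w_-^L]$ keeps
these properties under any signal. Along it, the linear function
\[
\psi=w_+^Hy-\omega\xi=(w_+^H-w)\,y
\]
is positive and satisfies
\[
\dot\psi/\psi=1+\omega-w-\dot w/(w_+^H-w).
\]
When $a=a_H$ we have $\dot w=(w_-^H-w)(w_+^H-w)$, so
$\dot\psi/\psi=1+\omega-w_-^H$. When $a=a_L$ we have
\[
\dot w=(w_-^L-w)(w_+^L-w)\le(w_-^L-w)(w_+^H-w),
\]
so $\dot\psi/\psi\ge1+\omega-w_-^L$. In both cases
$\dot\psi/\psi\ge\alpha_\mu(s)$. Integration gives Eqn.~\ref{lower}.

\subsection{Periodic Switching of Coupling Forms}

We now show that one periodic signal can approach all these bounds at
once. For a signal of period $T$, let $\Lambda_\mu$ be $T^{-1}$ times the
logarithm of the spectral radius of $\Phi_\mu(T)$. Fix $\delta>0$ and a
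minimizing $f$ in Eqn.~\ref{optimal}. Call a periodic signal {\em good} for
a set of modes if its similar fraction $f'$ obeys
$\varepsilon|f'-f|<\delta$, and $\Lambda_\mu<\Gamma_\mu(f)+\delta$ for each
mode in the set.

Start with similar coupling for time $fT$, followed by dissimilar coupling
for time $(1-f)T$. Since
$\|e^{A_\mu(s)t}\|\le C(1+t)e^{\alpha_\mu(s)t}$, this signal is good for
all non-spiral modes when $T$ is large.

Next we add the spiral modes one at a time. Suppose that a signal of period
$T$ is good for some set of modes. Let $\mu$ be a further mode, which is a
focus under the coupling form $\sigma\in\{0,1\}$, and put
$\Omega=\sqrt{-D_\mu(\sigma)}$. Form a new cycle from $n$ periods of the
old signal, followed by the form $\sigma$ for a time $\tau$. The matrix
$e^{A_\mu(\sigma)\pi/\Omega}$ is a negative multiple of the identity. By
the intermediate value theorem there is therefore a
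$\tau=\tau_n\in[0,\pi/\Omega]$ with
\begin{equation}
\tr\big[e^{A_\mu(\sigma)\tau_n}\,\Phi_\mu(T)^n\big]=0.
\label{tracezero}
\end{equation}
The two multipliers of mode $\mu$ then have equal modulus. Liouville's
formula gives $\Lambda_\mu=h_\mu(f_n)$, where $f_n$ is the similar fraction
of the new cycle.

As $\tau_n$ is bounded, $f_n\to f'$. So for large $n$ we have
$\varepsilon|f_n-f|<\delta$ and $\Lambda_\mu<\Gamma_\mu(f)+\delta$. For any
mode $\nu$ treated earlier, the new exponent is at most
\[
\frac{C+\log\|\Phi_\nu(T)^n\|}{nT+\tau_n},
\]
which tends to the old exponent by Gelfand's formula for the spectral
radius. Thus for large $n$ the new signal is good for the enlarged set.
After finitely many steps it is good for all modes. This proves Result 1.

\subsection{Windows of Suppression}

For the complete graph the minimum in Eqn.~\ref{optimal} can be read off.
The mode $\mu=1$ is always spiral, and $\Gamma_1(f)$ increases from
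$\Gamma_1(0)=1-\varepsilon/2$. The mode $-m$ has $a(0)<a(1)$. If it is
spiral, then $D_{-m}(0)<0$ and $\Gamma_{-m}\le\Gamma_1$, so
$\Lambda_*=1-\varepsilon/2=\alpha_{-m}(0)$. If it is not spiral, then by
Eqn.~\ref{order} $\Gamma_{-m}$ increases from
$\alpha_{-m}(0)\ge1-\varepsilon/2$. In both cases
$\Lambda_*=\alpha_{-m}(0)$. The trace and determinant of $A_{-m}(0)$ now
show that {\em switching can produce amplitude death on the complete graph
if and only if}
\begin{equation}
\varepsilon>2\quad\text{and}\quad
\varepsilon\Big(1-\frac{\omega}{N-1}\Big)<1+\omega^2.
\label{complete}
\end{equation}
For $N\le\omega+1$ there is no upper limit on the coupling strength.

No other unweighted network has this property. If two nodes are not linked,
the form $\langle x,Wx\rangle$ vanishes on the plane of vectors supported
on them. By the min-max principle, $W$ then has an eigenvalue
$\mu\in[0,1)$. For this eigenvalue
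\[
\det A_\mu(0)\le\det A_\mu(1)=1+\omega^2-\varepsilon(1-\mu).
\]
Once $\varepsilon\ge(1+\omega^2)/(1-\mu)$, the mode is non-spiral and has
$\alpha_\mu(0),\alpha_\mu(1)\ge0$, so $\Lambda_*\ge0$. Thus {\em among
unweighted networks, amplitude death at arbitrarily strong coupling is
possible exactly on the complete graphs with $N\le\omega+1$}.

\section{Global stability measure}

Result 1 concerns small perturbations. The Basin Stability \cite{basin} of
the origin, namely the fraction of sampled initial states attracted to it,
was estimated numerically in Ref.~\cite{source}. We now construct signals
for which it equals one, whatever region of phase space is sampled. As in
Ref.~\cite{source}, probabilistic switching means that time is divided into
slots of length $T$, and each slot independently has $s=1$ with probability
$p$.

\result{2} {\em Consider the complete graph with equal weights, with
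$2\le N\le\omega+1$, and let $\varepsilon>2$.

(a) There is a periodic signal, with at most two switches per period, under
which every solution of Eqn.~\ref{model} tends to the origin exponentially.

(b) If $\omega>3$, there are $T>0$ and $p_0>0$ such that the same holds
almost surely under probabilistic switching, for every $p\in(0,p_0)$.}

\medskip
The threshold $2$ cannot be lowered. For $\varepsilon<2$ the divergence
$N(2-\varepsilon)-4\sum_j|z_j|^2$ of the vector field is positive near the
origin, so the basin has zero volume under any signal.

The proof of Result 2 has two common steps. Dissimilar coupling
synchronizes the oscillators from any initial state, and the mean state is
then controlled by the linear mode $\mu=1$.

{\em Synchronization.} Let $v=z_j-z_k$ and $\bar z=(z_j+z_k)/2$. Expanding
the cubic terms gives the exact equation
\begin{align}
\dot v&=A_{-m}(s)v-Mv,\label{diff}\\
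M&=\big(|\bar z|^2+\tfrac14|v|^2\big)I+2\bar z\bar z^T.\nonumber
\end{align}
Let $P$ be a positive definite symmetric matrix with
\begin{equation}
(\tr P)^2\le16\det P.
\label{cond}
\end{equation}
We claim that $v^TPMv\ge0$. The Cayley-Hamilton theorem gives
\[
(\tr P)\,v^TPv=|Pv|^2+(\det P)|v|^2\ge2\sqrt{\det P}\,|Pv||v|,
\]
which is Kantorovich's inequality. Hence $2v^TPv\ge|Pv||v|$. Also
$2\bar z\bar z^T=|\bar z|^2(I+S)$ for a reflection $S$. Therefore
\[
v^TPMv\ge|\bar z|^2\big(2v^TPv-|Pv||v|\big)\ge0,
\]
as claimed.

We next find such a $P$ for the linear part at $s=0$. Write $v=(x,y)^T$ and
$\zeta=x+cy$. The equation $\dot v=A_{-m}(0)v$ becomes
\begin{align*}
\dot\zeta&=-(\varepsilon-1-c\omega)\zeta-\omega\kappa y,\\
\dot y&=\omega\zeta-(c\omega-1)y,
\end{align*}
with $\kappa=1+c^2+\varepsilon(m-c)/\omega$. If $\kappa>0$, then
$V=v^TPv=\zeta^2+\kappa y^2$ obeys $\dot V\le-2\gamma V$, where
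\begin{equation}
\gamma=\min\{\varepsilon-1-c\omega,\ c\omega-1\}.
\end{equation}
Here $\det P=\kappa$ and $\tr P=1+c^2+\kappa$. We have $\gamma>0$ when $c$
lies in the nonempty interval $\big(1/\omega,(\varepsilon-1)/\omega\big)$.

Since $m\omega\ge1$, the point $c_0=\min\{m,(\varepsilon-1)/\omega\}\le1$
lies in the closure of this interval. At $c=c_0$,
\[
\kappa=1+c_0m+(m-c_0)/\omega\in[1,1+m^2]\subset[1,2],
\]
and so $(\tr P)^2\le(2+\kappa)^2<16\kappa$. Moving $c$ slightly if needed,
we obtain both $\gamma>0$ and Eqn.~\ref{cond}.

Thus $\dot V\le-2\gamma V$ holds for the full Eqn.~\ref{diff} when $s=0$.
By Eqn.~\ref{cond}, the ratio of the eigenvalues of $P$ is at most
$(2+\sqrt3)^2$. So over a dissimilar interval of length $t$,
\begin{equation}
|v(t)|\le(2+\sqrt3)\,e^{-\gamma t}|v(0)|.
\label{vdis}
\end{equation}
The symmetric part of $A_{-m}(1)$ is at most $I$, and $M\ge0$. So over a
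similar interval,
\begin{equation}
|v(t)|\le e^{t}|v(0)|.
\label{vsim}
\end{equation}

{\em The mean state.} The mean $u=N^{-1}\sum_jz_j$ obeys
\[
\dot u=A_1(s)u-|u|^2u+r(t),
\]
where $|r|\le C\max_{j,k}|z_j-z_k|$ because the solution is bounded. The
scalar damping $-|u|^2$ multiplies the propagator by a factor at most one.
Hence
\[
|u(t)|\le\|\Phi_1(t)\||u(0)|+\int_0^t\|\Phi_1(t,\tau)\||r(\tau)|\,d\tau.
\]
It follows that every solution decays exponentially if (i) all differences
$z_j-z_k$ decay exponentially, and (ii) for some $\lambda>0$,
\begin{equation}
\|\Phi_1(t,\tau)\|\le\exp[-\lambda(t-\tau)+o(t)]
\label{meanbound}
\end{equation}
as $t\to\infty$, uniformly in $\tau\in[0,t]$.

{\em Periodic switching.} Use dissimilar coupling for a time $t_d$ and then
similar coupling for a time $t_s$. Let $\Delta=\sqrt{D_1(0)}$, which may be
imaginary. Choose $t_s\in[0,\pi/\omega]$ to solve
\begin{equation}
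2\cosh(\Delta t_d)\cos\omega t_s
+(\varepsilon-2\omega)\frac{\sinh\Delta t_d}{\Delta}\sin\omega t_s=0,
\label{tuning}
\end{equation}
where the quotient means $t_d$ if $\Delta=0$. This is the condition
$\tr[e^{A_1(1)t_s}e^{A_1(0)t_d}]=0$. Both multipliers of the mode $\mu=1$
then have modulus $\exp[t_s-(\varepsilon/2-1)t_d]$. Together with
Eqns.~\ref{vdis} and \ref{vsim}, this shows that (i) and (ii) hold whenever
\begin{equation}
t_d>\max\Big\{\frac{2\pi}{\omega(\varepsilon-2)},\
\frac{\pi/\omega+\log(2+\sqrt3)}{\gamma}\Big\}.
\label{td}
\end{equation}
This proves part (a).

For example, take $N=2$, $\omega=5$ and any $\varepsilon\ge10$. The choice
$c=1$ gives $\kappa=2$ and $\gamma=4$, and Eqn.~\ref{td} holds with
$t_d=1/2$. So {\em a cycle shorter than $1.13$ time units suppresses the
oscillations globally, however strong the coupling}.

{\em Probabilistic switching.} Put $q=1-p$. The number of dissimilar
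intervals up to a given time is at most one more than the number of similar
slots. By Eqns.~\ref{vdis} and \ref{vsim} and the law of large numbers, the
differences almost surely grow at a rate at most
\[
p+pT^{-1}\log(2+\sqrt3)-q\gamma.
\]
So (i) holds for any fixed $T$ when $p$ is small.

For (ii), let $G_i$ be the number of dissimilar slots between the $i$th
similar slot and the next. The $G_i$ are independent, with
$\mathbb P(G_i\ge k)=q^k$ and mean $q/p$. The propagator over the $i$th
cycle is
\[
L_i=e^{A_1(0)G_iT}e^{A_1(1)T}.
\]
We will bound the growth in this cycle by $e^{\ell_i}$, where the $\ell_i$
have a negative long-run average. The constants below do not depend on $p$.

If $A_1(0)$ is stable, take any $T$. Then $\|L_i\|\le e^{\ell_i}$ with
$\ell_i=C-C^{-1}G_i$, whose mean is negative for small $p$.

Otherwise $\Delta>0$, and $A_1(0)$ has the real eigenvalues
$\lambda_\pm=1-\varepsilon/2\pm\Delta$. The matrix $e^{A_1(1)T}$ is $e^T$
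times a rotation by $\omega T$. Choose $T\in(0,\pi/\omega)$ so that it
carries the eigenline of $\lambda_+$ onto that of $\lambda_-$. Let $u_\pm$
be the components of $u$ along these lines, let $\theta=e^{2\Delta T}$, and
define for $X\ge0$ the norm
\[
\|u\|_X=\max\{\theta^{-X}|u_+|,\ |u_-|\}.
\]
By the choice of $T$, the component $u_+$ after a similar slot depends only
on $u_-$ before it. So if $\|u\|_X\le1$, the similar slot leaves
$|u_+|\le C$ and $|u_-|\le C\theta^X$. The dissimilar slots then multiply
these bounds by $e^{\lambda_-G_iT}\theta^{G_i}$ and $e^{\lambda_-G_iT}$
respectively. Setting
\begin{equation}
X_1=0,\qquad X_{i+1}=\max\{G_i-X_i,\,0\},
\label{chain}
\end{equation}
we obtain $\|L_iu\|_{X_{i+1}}\le e^{\ell_i}\|u\|_{X_i}$, where
\[
\ell_i=C+\lambda_-TG_i+2\Delta TX_i.
\]

The recursion in Eqn.~\ref{chain} is familiar from maximum weight
independent sets \cite{gamarnik}. It defines an irreducible Markov chain on
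the nonnegative integers. Its stationary law is
\[
\mathbb P(X\ge k)=\frac{1+q}{1+2q}\,q^k,\qquad k\ge1.
\]
Indeed, this law has $\mathbb E\,q^X=(1+q)/(1+2q)$, and
$\mathbb P(G-X\ge k)=q^k\,\mathbb E\,q^X$. By the ergodic theorem, the
average of the $\ell_i$ converges almost surely to
\begin{equation}
C+\frac{qT}{p}\Big[\lambda_-+2\Delta\,\frac{1+q}{1+2q}\Big].
\label{average}
\end{equation}
As $p\to0$ the bracket tends to $1-\varepsilon/2+\Delta/3$. This is
negative precisely when
\[
9(\varepsilon/2-1)^2-\Delta^2
=2\varepsilon^2-(9+\omega)\varepsilon+9+\omega^2>0.
\]
The discriminant of this quadratic is $(3-\omega)(3+7\omega)$. So for
$\omega>3$ and any $\varepsilon>2$, the average in Eqn.~\ref{average} is
negative for small $p$.

In both cases let $t_n$ be the start of the $n$th cycle, so that
$t_n/n\to T/p$. Almost surely $\sum_{i<n}\ell_i=-\lambda t_n+o(n)$ for some
$\lambda>0$, and $\max_{i\le n}(G_i+X_i)=o(n)$. The incomplete cycles at
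the ends of $[\tau,t]$, and the passage from $\|\cdot\|_X$ to the Euclidean
norm, therefore cost only a factor $e^{o(t)}$. This gives
Eqn.~\ref{meanbound} and proves part (b).

\section{Effective model for time dependent coupling}

The effective model of Ref.~\cite{source} is Eqn.~\ref{model} with $s(t)$
replaced by the constant $f$. Put
\[
d=1+\omega^2-\varepsilon,\qquad \beta=\varepsilon[\omega-(1+\omega)f].
\]
Then $\det A_\mu(f)=d-\mu\beta$ and
$\tr A_\mu(f)=2-\varepsilon(1-\mu f)$. So all modes decay if and only if
\begin{equation}
\varepsilon(1-f)>2\quad\text{and}\quad -d/m<\beta<d.
\label{efflin}
\end{equation}
This forces $d>0$. Hence {\em on every network, and for every $f$, the
effective model gives amplitude death only if $\varepsilon<1+\omega^2$}.
For the system of Ref.~\cite{source} this bound is $26$, whereas Result 2
covers all $\varepsilon>2$.

For two oscillators, and for all bipartite networks, Eqn.~\ref{efflin}
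reads
\begin{equation}
\frac{2}{1-f}<\varepsilon<\frac{1+\omega^2}{1+|\omega-(1+\omega)f|}.
\label{window}
\end{equation}
At $\omega=5$ the width of this window is $7/[3(1-f)]$ for $f\le5/6$. It
then decreases, and vanishes at $f=17/19$. The widest window is therefore
$12<\varepsilon<26$, at $f=5/6$. Ref.~\cite{source} reports a maximum near
$f=0.58$ and no window at $f=0.8$. Restricting Eqn.~\ref{window} to
$\varepsilon\le10$ moves the maximum to $f=17/30\approx0.57$ and closes the
window at $f=0.8$, which suggests that those values reflect the range of
coupling strengths scanned.

The agreement between linear stability and Basin Stability observed in
Ref.~\cite{source} can be proved.

\result{3} {\em Suppose that Eqn.~\ref{window} holds. On every network, the
origin of the effective model is globally asymptotically stable. For all
sufficiently small $T$, every solution also tends to the origin under
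periodic switching with period $T$ and similar fraction $f$, and almost
surely under probabilistic switching with $p=f$.}

\medskip
Eqn.~\ref{window} gives $|\beta|<d<\omega^2-1$. In particular $\omega>1$,
and $K=dI-\beta W$ is positive definite. With $\eta_j=y_j+\omega x_j$ and
$R_j=|z_j|$, the effective model becomes
\begin{align*}
\dot y_j&=\eta_j-R_j^2y_j,\\
\dot\eta_j&=(2-\varepsilon)\eta_j+\varepsilon f(W\eta)_j-(Ky)_j-R_j^2\eta_j.
\end{align*}
The energy $E=\frac12\langle\eta,\eta\rangle+\frac12\langle y,Ky\rangle$
therefore satisfies
\begin{equation}
\dot E\le-[\varepsilon(1-f)-2]\langle\eta,\eta\rangle
-\tfrac12\sum_{j,k}g_{jk}Q_{jk},
\label{energy}
\end{equation}
where
\begin{align*}
Q_{jk}&=R_j^2(\eta_j^2+dy_j^2-\beta y_jy_k)\\
&\quad+R_k^2(\eta_k^2+dy_k^2-\beta y_jy_k).
\end{align*}

We show that $Q_{jk}\ge0$. Put $Y_j=|y_j|$ and $H_j=|\eta_j|/\omega$, and
label the two nodes so that $Y_j\ge Y_k$. Then $Q_{jk}\ge\omega^2Z-dU$,
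where
\begin{align*}
Z&=R_j^2H_j^2+R_k^2H_k^2,\\
U&=(Y_j-Y_k)(R_k^2Y_k-R_j^2Y_j).
\end{align*}
It suffices to prove $Z\ge U$ when $U>0$. In that case
$Y_k<Y_j\le R_j<R_k$. Since $z_j=y_j(-1/\omega,1)^T+(\eta_j/\omega,0)^T$,
every node obeys
\begin{equation}
|R_j-\chi Y_j|\le H_j,\quad \chi=\sqrt{1+\omega^{-2}}\in[1,\sqrt2].
\label{triangle}
\end{equation}
Let $\rho=R_k/R_j$. If $\rho\ge1+\sqrt2$, then
$H_k\ge R_k-\sqrt2R_j\ge R_j$, and so $Z\ge R_k^2R_j^2\ge U$.

If $1<\rho<1+\sqrt2$, we use instead
$H_j+H_k\ge(Y_j-Y_k)+(R_k-R_j)$, which also follows from
Eqn.~\ref{triangle}. By the Cauchy-Schwarz and arithmetic-geometric mean
inequalities,
\begin{align*}
Z&\ge\frac{R_j^2R_k^2}{R_j^2+R_k^2}(H_j+H_k)^2\\
&\ge\frac{4\rho^2}{1+\rho^2}\,R_j^2(Y_j-Y_k)(R_k-R_j).
\end{align*}
On the other hand $R_k^2Y_k-R_j^2Y_j\le R_j(R_k^2-R_j^2)$, so
\[
U\le(1+\rho)\,R_j^2(Y_j-Y_k)(R_k-R_j).
\]
Finally,
$4\rho^2-(1+\rho)(1+\rho^2)=(\rho-1)(1+2\rho-\rho^2)>0$. Hence $Z\ge U$
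here too.

So $\dot E\le0$, with equality only if $\eta=0$. A solution with
$\eta\equiv0$ has $Ky=0$ and is the zero solution. LaSalle's invariance
principle gives global asymptotic stability.

The passage to switched coupling is an averaging argument, in the spirit of
Ref.~\cite{hasler}. The effective model is globally asymptotically stable
and locally exponentially stable. So there is a time $t_0$ after which each
of its solutions starting in $\mathcal B$ has at most half its initial
norm. For $T\le1$, choose a multiple $t_1$ of $T$ in $[t_0,t_0+1]$, and put
$\delta=\max_{t\le t_1}|\int_0^t(s-f)|$. The switched and effective vector
fields differ by $(s-f)$ times a linear function of $z$. Integration by
parts and Gronwall's inequality then give, for $z(0)\in\mathcal B$,
\[
\|z(t_1)\|\le(\tfrac12+C\delta)\|z(0)\|.
\]
For periodic switching $\delta\le T$, and we iterate this bound. For
probabilistic switching, Doob's inequality gives
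$\mathbb E\,\delta\le\sqrt{t_1T}$. The factors $\frac12+C\delta$ from
successive blocks are independent and identically distributed, with mean
below one for small $T$. Their product thus tends to zero almost surely.
This proves Result 3.

Lastly we show that the effective model underestimates what a finite
switching rate achieves, even when the timing is not tuned.

\result{4} {\em For every periodic signal with similar fraction $f$ and
period $T\le\pi/(2\sqrt2\,\omega)$, each mode satisfies
$\Lambda_\mu\le\alpha_\mu(f)$. The inequality is strict if $0<f<1$,
$\mu\ne0$ and $D_\mu(f)>0$.}

\medskip
If the two multipliers have equal modulus, then $\Lambda_\mu=h_\mu(f)$ and
both claims hold. Otherwise the dominant Floquet solution is real. Its
ratio $w$ is then $T$-periodic on the circle $\mathbb R\cup\{\infty\}$.

By Eqn.~\ref{riccati}, $w$ moves strictly forward along the arc
$\{\infty\}\cup(-\infty,0]$. If it meets this arc, it must therefore cross
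all of $(0,\infty)$ within one period. But Eqn.~\ref{disc} gives
$D_\mu(0),D_\mu(1)\ge-2\omega^2$. So for $w>0$ we have
$\dot w\le(w-a_L/2)^2+2\omega^2$, where $a_L$ is the smaller value of $a$.
The crossing takes a time of at least
\[
\int_0^\infty\frac{dw}{(w-a_L/2)^2+2\omega^2}>\frac{\pi}{2\sqrt2\,\omega},
\]
which exceeds $T$. Hence $w$ stays in $(0,\infty)$.

We now average $\dot w/w$ over a period, as in the classical comparison of
periodic and averaged principal eigenvalues \cite{hutson}. Writing a bar
for the average and using Jensen's inequality,
\[
a(f)=\overline w+\omega b\,\overline{1/w}\ge\overline w+\omega b/\overline w.
\]
So $D_\mu(f)\ge0$ and $\overline w\ge a(f)/2-\sqrt{D_\mu(f)}$. Therefore
$\Lambda_\mu=1+\omega-\overline w\le\alpha_\mu(f)$. Equality requires $w$,
and hence $a$, to be constant. This proves Result 4.

For two oscillators and $0<f<1$, every such signal thus produces amplitude
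death on the whole window of Eqn.~\ref{window}. At the upper edge of a
nonempty window, each critical mode has one zero and one negative
eigenvalue, so the inequality is strict. By continuity, death persists
beyond that edge. The lower edge cannot move, by Liouville's formula. So
{\em within this range of periods, the limit of rapid switching gives the
smallest window}. At $\omega=5$ the range includes all $T\le0.22$. This
does not conflict with the smaller windows found in Ref.~\cite{source} at
much longer periods.

The same argument applies to networks. Let $\omega>1+\sqrt2$, and take
$\varepsilon=1+\omega^2$ and $f=\omega/(1+\omega)$. Then $d=\beta=0$ and
$\varepsilon(1-f)>2$, so every mode has one zero and one negative
eigenvalue. If $W$ is invertible, Result 4 gives amplitude death at this
coupling strength and slightly above it. If $W$ is singular, the mode
$\mu=0$ does not feel the signal, and it is a saddle for
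$\varepsilon>1+\omega^2$. So for $\omega>1+\sqrt2$, {\em switching can pass
the bound $1+\omega^2$ if and only if $W$ is invertible}.

\section{Conclusions}

We have determined how far switching between similar and dissimilar
coupling can suppress the oscillations of Stuart-Landau units. On every
connected undirected network the optimal exponent is given by
Eqn.~\ref{optimal}, and its sign decides whether amplitude death is
possible. Modes that never spiral are best served by slow switching. Modes
that do spiral can be brought to the bound set by phase space contraction,
through timed intervals that leave the other modes almost unaffected.

The effective model describes only part of this region. It is confined to
$\varepsilon<1+\omega^2$, and at short periods a finite switching rate is
always at least as stabilizing. For the two oscillators of
Ref.~\cite{source}, both periodic and probabilistic switching can give
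{\em amplitude death from every initial state at every coupling strength
above $2$}. The loss of suppression at strong coupling is therefore a
property of the chosen schedule, and it can be avoided.

Some questions remain. Outside the cases covered by Results 2 and 3 we have
proved local stability only. The nearly optimal signals of Result 1 can have
long periods and need accurate timing, and we have not estimated their
tolerance to noise. Lastly, the condition $\omega>3$ for probabilistic
switching is sufficient, and we do not know whether it is necessary.

\end{document}
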